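\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}
\title{Smoothing under a Square Dini Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that complete Riemannian metrics whose weak $C^0$ norm on scale $r$ is at most $Q(r)$ can be uniformly approximated, in the bi-Lipschitz sense, by metrics of bounded curvature if $\int_0^1Q(r)^2\,dr/r<\infty$. This condition is sharp in every dimension $n\ge2$. If only distances are to be approximated, a weak Reifenberg condition suffices. This gives an almost flat manifold theorem and a Betti number estimate with no hypothesis on curvature.
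\end{abstract}

\section{Introduction}

Much of what is known about the topology of Riemannian manifolds, and of collapsed ones in particular, was proved under bounds on sectional curvature. A smoothing theorem carries this knowledge over to rougher metrics, by replacing them with nearby metrics of bounded curvature. One would therefore like to know how little control of local geometry such a theorem needs.

Petersen, Wei and Ye \cite{pwy} raised this question. They measured local geometry by \emph{weak} norms, for which coordinate maps need not be injective. They proved that control of the weak harmonic $C^{0,\alpha}$ norm, or of the weak $L^{1,p}$ norm with $p>n$, is enough, and suggested that this is minimal. We show that much less will do, and we find the exact threshold in terms of the weak $C^0$ norm.

Manifolds are connected and of dimension $n\ge 2$, metrics are smooth, and $g_E$ is the Euclidean metric. We write $h\sim_\epsilon h'$ if $e^{-\epsilon}h\le h'\le e^{\epsilon}h$.

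\medskip
\noindent{\bf Definition.} The \emph{weak $C^0$ norm} $\|(M,g)\|^W_{C^0,r}$ is the infimum of the numbers $q$ such that each $p\in M$ admits a smooth map $\varphi:B(0,r)\subset\R^n\to M$ with $\varphi(0)=p$ and $\varphi^*g\sim_q g_E$. For a nondecreasing function $Q:(0,1]\to(0,\infty)$, put
\[
\M(n,Q)=\{(M^n,g)\text{ complete}:\ \|(M,g)\|^W_{C^0,r}\le Q(r)\text{ for }0<r\le1\}.
\]

\noindent\emph{Remark} 1. We read the covering condition of \cite{pwy} as it is used there: each point has a preimage at a definite distance from the boundary of some chart. Normalize the metric at that preimage by a linear change of coordinates. One sees that a bound on the weak $C^{0,\alpha}$ norm on a single scale, harmonic or not, puts the manifold in $\M(n,r^\alpha)$ after a fixed rescaling. By Morrey's inequality the same holds for the weak $L^{1,p}$ norm, with $\alpha=1-n/p$.

\noindent\emph{Remark} 2. The charts on different scales need not be related, and no modulus of continuity is imposed in any chart.

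\begin{theo}\label{main}
There is $\delta(n)>0$ with the following property. Let $(M,g)\in\M(n,Q)$ and $0<r\le1$. Suppose that $Q(r)\le\delta(n)$ and $\int_0^rQ(t)^2\,dt/t<\infty$. Then $M$ has a metric $\bar g$ such that
\begin{gather}
e^{-\epsilon}g\le\bar g\le e^{\epsilon}g,\qquad \epsilon=C(n)\Big(Q(r)+\int_0^rQ(t)^2\,\frac{dt}t\Big),\label{t1}\\
\|(M,\bar g)\|^W_{C^0,t/4}\le C(n)Q(t)\quad\text{if } r\le t\le1,\ Q(t)\le\delta(n),\label{t2}\\
|\nabla^k\Rm_{\bar g}|\le C(n,k)\,Q(r)\,r^{-k-2}\quad\text{for all }k\ge0.\label{t3}
\end{gather}
\end{theo}

Note that $\epsilon\to0$ as $r\to0$, and that (\ref{t3}) bounds all weak $C^{k,\alpha}$ norms of $\bar g$ on scale $r$. Estimate (\ref{t2}) is the $C^0$ counterpart of the bound in \cite{pwy} for the original norm of the new metric. We do not track their factor $2$.

If $g\sim_\epsilon\bar g$ and $|\sec_{\bar g}|\le\Lambda$, then normal coordinates give $\|(M,g)\|^W_{C^0,r}\le\epsilon+C\Lambda r^2$ for small $r$. So the weak $C^0$ norm must tend to zero uniformly in any class that can be uniformly smoothed. One might hope that this is also sufficient, but it is not. Put
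\[
Q_*(r)=\inf_{0<t\le r}\,(r/t)^2Q(t).
\]
Then $Q_*\le Q$, the function $Q_*$ is nondecreasing, and $Q_*(r)/r^2$ is nonincreasing. We have $Q_*=Q$ whenever $Q(r)/r^2$ is nonincreasing, for instance when $Q$ is concave.

\begin{theo}\label{sharp}
For every $n\ge2$ and every $Q$, the following are equivalent.

a) $\int_0^1Q_*(r)^2\,dr/r<\infty$.

b) For each $\epsilon>0$ there are constants $\Lambda_k$ such that every $(M,g)\in\M(n,Q)$ has a metric $\bar g\sim_\epsilon g$ with $|\nabla^k\Rm_{\bar g}|\le\Lambda_k$ for all $k\ge0$.

c) There is $\Lambda$ such that for every $(T^n,g)\in\M(n,Q)$ the torus $T^n$ has a metric $\bar g$ with $\Lambda^{-1}g\le\bar g\le\Lambda g$ and $\Ric_{\bar g}\ge-\Lambda\bar g$.
\end{theo}

For example, the class with $Q(r)=(\log(e/r))^{-\beta}$ can be uniformly smoothed if and only if $\beta>1/2$.

Topological applications need only an approximation of distances, and for this no decay is required. In \S2 we define the \emph{weak Reifenberg norm} $\|(M,g)\|^W_{R,r}$. It is small when the balls of radius at most $r$ in local covers are Gromov--Hausdorff close to Euclidean balls, relative to their radius. A small weak $C^0$ norm on scale $10r$ implies this.

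\begin{theo}\label{reif}
There is $\delta(n)>0$ such that, if $(M,g)$ is complete and $\|(M,g)\|^W_{R,r}<\delta\le\delta(n)$, then $M$ has a complete metric $\bar g$ with
\[
|d_{\bar g}-d_g|\le C(n)\,\delta\,(r+d_g),\qquad |\nabla^k\Rm_{\bar g}|\le C(n,k)\,\delta\,r^{-k-2}\quad(k\ge0).
\]
\end{theo}

Earlier smoothing theorems rest either on embeddings, as in the work of Abresch \cite{a} and in \cite{pwy}, or on the Ricci flow, as in \cite{s,dwy}. The theorem of \cite{pwy} is still the one in use under norm bounds. Gwozdz \cite{gw} applies it, and Honda and Zhang \cite{hz} extend it to RCD spaces, again with H\"older control in harmonic charts. The $C^0$ theory of the Ricci--DeTurck flow \cite{si} starts from a nearby background metric of bounded curvature, which is what we have to construct. Huang, Kong, Rong and Xu \cite{hkrx} smooth manifolds that have a lower Ricci bound and a Reifenberg universal cover; see also \cite{hw}. J.~Wang \cite{w} constructs nilpotent structures from a lower Ricci bound and Reifenberg local covers. Theorem \ref{reif} shows that the Ricci bound is not needed for smoothing.

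We give two applications.

\begin{theo}[Betti number estimate]
If $M$ is closed, $\|(M,g)\|^W_{R,r}<\delta(n)$ and $\diam(M,g)\le D$, then $\sum_ib_i(M)\le C(n,D/r)$.
\end{theo}

This follows from Theorem \ref{reif} and Gromov's estimate \cite{g2}.

\begin{theo}
There is $\epsilon(n)>0$ such that a closed $n$-manifold $M$ is diffeomorphic to an infranilmanifold if and only if it has a metric $g$ with $\|(M,g)\|^W_{R,D}<\epsilon(n)$, where $D=\diam(M,g)$.
\end{theo}

Indeed, Theorem \ref{reif} gives $|\sec_{\bar g}|\,\diam(M,\bar g)^2\le C\epsilon(n)$, and the Gromov--Ruh theorem \cite{g1,r} applies. For the converse, use an almost flat metric and its exponential maps. This extends the almost flat manifold theorem of \cite{pwy}, and that of \cite{hkrx}, whose hypotheses are shown there to make the universal cover Reifenberg.

The proofs have three parts. We first construct metrics $h_j$ that are regular on scales $s_j=K^{-j}s_0$, one scale at a time, as in the Reifenberg method of Cheeger and Colding \cite{cc}. Each step is an equivariant embedding of local covers in the spirit of \cite{a,pwy}. Our target carries an indefinite form built from the distance of the original metric, and this keeps errors from accumulating. Consecutive metrics differ by $O(Q(s_j))$, which would lead to an ordinary Dini condition. In the second part we show that this difference is a Lie derivative, up to $O(Q(s_j)^2)$ and summable terms. We then remove the Lie derivative by Moser's trick \cite{m}. The third part gives the examples for Theorem \ref{sharp}, which are collapsed quotients of Grushin type planes. It is known that such planes are mapped to $\R^2$ by bi-Lipschitz maps that send the singular line to a snowflake \cite{wu,rv}, and we need a quantitative form of this. Square summability plays a similar role for subsets of Euclidean space in the work of Toro \cite{t}.

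\section{Weak Norms and Patches}

From now on $(M,g)$ is complete, and $C$ denotes constants that depend only on $n$.

A \emph{patch} is a local diffeomorphism $\pi:N\to M$. We lift tensors to $N$ without changing their names. The symbols $d$ and $B(a,t)$ refer to the length distance of $g$, computed in $N$. For another metric $h$ we write $d_h$ and $B_h(a,t)$. The \emph{distortion} of a map $u$ from a subset of $N$ to $\R^n$ is the supremum of $\big||u(x)-u(y)|-d(x,y)\big|$.

A point $a\in N$ is \emph{$(\delta,\rho)$-regular} if the following holds whenever $t>0$ and $d(a,b)+t\le\rho$. The closed ball $\bar B(b,t)$ is compact, and it has a Borel map $u$ to $\R^n$, with $u(b)=0$ and distortion at most $\delta t$, whose image comes within $\delta t$ of each point of $B(0,t)$. A point $b$ with $d(a,b)<\rho$ is then $(\delta,\rho-d(a,b))$-regular. We define $\|(M,g)\|^W_{R,r}$ as the infimum of the numbers $\delta$ such that each point of $M$ has a $(\delta,r)$-regular lift to some patch.

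A chart $\varphi:B(0,r)\to M$ with $\varphi^*g\sim_qg_E$ and $q\le1/10$ is a patch on which $\big||x-y|-d(x,y)\big|\le q\,d(x,y)$. Taking translations for $u$, we see that
\begin{equation}\label{chart}
\text{every point of $B(0,r/2)$ is $(2q,r/10)$-regular.}
\end{equation}

Let $0<\eta\le1/2$. A metric $h$ is \emph{$(\eta,s)$-adapted} at $x\in N$ if $\exp=\exp_x^h$ is defined on the ball $|v|<10s$ and embeds it, $|\sec_h|\le\eta s^{-2}$ on the image, and
\[
\big|d(\exp v,\exp v')-|v-v'|\big|\le\eta s\qquad\text{for }|v|,|v'|<10s.
\]
In that case a curve of $g$-length less than $5s$ that starts in $B_h(x,2s)$ cannot reach $\partial B_h(x,9s)$. Hence
\begin{equation}\label{balls}
B_h(x,t)\subset B(x,t+\eta s),\qquad B(x,t)\subset B_h(x,t+\eta s)\qquad(t\le4s).
\end{equation}
Suppose that $h$ is a metric on $M$ that is $(\eta,s)$-adapted at some lift of each point. Cutting curves into pieces of length $s$ and using (\ref{balls}), we get
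\begin{equation}\label{dist}
|d_h-d|\le C\eta(s+d)\quad\text{on }M\times M.
\end{equation}

The first lemma is the source of all equivariance below.

\begin{lem}\label{local}
Let $x\in N$ and $x'\in N'$ lie over the same point of $M$, and let $h$ be a metric on an open subset of $M$. Suppose that $h$ is $(\eta,s)$-adapted at $x$ and that $\exp^h_{x'}$ embeds the ball of radius $10s$. Then normal coordinates identify $B_h(x,10s)$ with $B_h(x',10s)$, preserving $g$ and $h$. This identification preserves $d$ on $B_h(x,2s)$ and takes $\bar B(x,s)$ onto $\bar B(x',s)$.
\end{lem}

\begin{proof}
The identification commutes with the projections to $M$, so it preserves both metrics. Curves of $g$-length less than $5s$ that start in the $2s$-ball cannot reach the $9s$-sphere in $N$, and hence cannot do so in $N'$. These curves therefore correspond, and they suffice to compute the distances in question.
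\end{proof}

\begin{lem}\label{base}
Let $\delta$ be small, depending on $n$. If $a$ is $(\delta,100s)$-regular and $|\sec_g|\le\delta s^{-2}$ on $B(a,100s)$, then $g$ is $(C\delta,s)$-adapted at $a$.
\end{lem}

\begin{proof}
Let $s=1$. By Rauch's theorem it is enough to show that $\exp_a$ embeds the ball of radius $20$. Suppose this fails for a sequence with $\delta\to0$. There are no conjugate points in this range, so there are geodesic loops at $a$ of length at most $40$. The balls $B(a,100)$ have bounded curvature and converge to an $n$-dimensional Euclidean ball. By volume convergence \cite{co} and the estimate of \cite{cgt}, the injectivity radius is bounded below on smaller balls, and the convergence there is $C^{1,\alpha}$ \cite{p}. The loops then subconverge to a nonconstant geodesic loop in $\R^n$, which is absurd.
\end{proof}

\section{Embedding I}

In this section we pass from one scale to the next. Fix a smooth function $\psi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Let $h$ be $(\eta,s)$-adapted at $x$. For $y$ near $x$ define the probability measure
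\[
F(y)=\frac{\psi(d_h(y,\cdot)/s)\,d\vol_h}{\int\psi(d_h(y,\cdot)/s)\,d\vol_h}.
\]
Since $\exp^h_y$ embeds the ball of radius $9s$ for $y$ near $x$, this is a smooth map into the Banach space of signed measures on $B_h(x,2s)$, with the total variation norm. On this space consider the bounded symmetric bilinear form
\[
\langle\mu,\nu\rangle=-\frac12\iint d(a,b)^2\,d\mu(a)\,d\nu(b),
\]
and put $T_sh=F^*\langle\ ,\ \rangle$. Thus the embedding is defined by $h$, while the form is defined by $g$.

By Lemma \ref{local}, the germ of $T_sh$ at $\pi(x)$ does not depend on the adapted lift $x$. So $T_sh$ is a smooth tensor on any open subset of $M$ in which each point has a lift near which $h$ is adapted.

The \emph{$(h,s)$-average} of a bounded Borel map $u$ is the smooth map $\bar u(y)=\int u\,dF(y)$. For a smooth map $w$ to $\R^n$, put
\[
\E_s(w,h)=|w^*g_E-h|_h+s\,|\nabla^hdw|_h+s^2|\sec_h|.
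\]

\begin{prop}\label{step}
There is $\eta_0(n)>0$ with the following property. Let $h$ be $(\eta,s)$-adapted at $x$, and let the Borel map $u:B_h(x,2s)\to\R^n$ have distortion at most $\delta s$, where $\eta,\delta\le\eta_0$. Then at $x$ the tensor $T_sh$ is positive definite, and
\begin{align}
s^{-1}|\bar u-u|+\E_s(\bar u,h)&\le C(\eta+\delta),\label{old}\\
\E_s(\bar u,T_sh)&\le C\delta.\label{new}
\end{align}
\end{prop}

The point is that $\eta$ does not appear in (\ref{new}).

\begin{proof}
Let $s=1$ and $u(x)=0$. Use normal coordinates of $h$ at $x$, and denote partial derivatives at $x$ by subscripts. The volume density is $1+O(\eta)$. At $y=x$, the function $y\mapsto\psi(d_h(y,a))$ has its Euclidean value and gradient, and by Hessian comparison its Hessian is Euclidean up to $O(\eta)$. Hence $F(x)$, $F_i$ and $F_{ij}$ differ from their Euclidean counterparts by $O(\eta)$ in norm. In particular they are bounded.

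The map $u$ changes Euclidean distances by at most $\eta+\delta$. By polarization,
\[
u(a)\cdot u(b)=a\cdot b+O(\eta+\delta).
\]
Taking $a$ and $b$ among the basis vectors, and then letting $a$ be arbitrary, we find $I\in O(n)$ with $|u-I|\le C(\eta+\delta)$. Euclidean averaging fixes $I$. So $\bar u$ and its first two derivatives at $x$ agree with those of $I$ up to $O(\eta+\delta)$. This proves (\ref{old}).

Put $U\mu=\int u\,d\mu$. If $\mu$ and $\nu$ have total mass zero, then
\[
-\frac12\iint|u(a)-u(b)|^2\,d\mu(a)\,d\nu(b)=U\mu\cdot U\nu,
\]
and therefore
\begin{equation}\label{form}
\big|\langle\mu,\nu\rangle-U\mu\cdot U\nu\big|\le C\delta\,\|\mu\|\,\|\nu\|.
\end{equation}
The measures $F_i$ and $F_{ij}$ have total mass zero, and $UF_i=\bar u_i$. Thus $h'=T_sh$ equals $\bar u^*g_E+O(\delta)$ and is positive definite.

The Christoffel symbols of $h'$ are given by $h'_{kl}\Gamma^k_{ij}=\langle F_{ij},F_l\rangle$, so they are bounded. The measures $B_{ij}=F_{ij}-\Gamma_{ij}^kF_k$ are bounded and satisfy
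\[
\langle B_{ij},F_l\rangle=0,\qquad UB_{ij}=(\nabla^{h'}d\bar u)_{ij}.
\]
By (\ref{form}), $UB_{ij}\cdot\bar u_l=O(\delta)$. The vectors $\bar u_l$ form an almost orthonormal basis of $\R^n$, so $UB_{ij}=O(\delta)$. Using (\ref{form}) again, $\langle B_{ij},B_{kl}\rangle=O(\delta)$. Finally, the Gauss equation
\[
R'_{ijkl}=\langle B_{ik},B_{jl}\rangle-\langle B_{il},B_{jk}\rangle
\]
is a formal consequence of the formula for $\Gamma^k_{ij}$ and does not require a definite form. Hence $|\sec_{h'}|\le C\delta$.
\end{proof}

\begin{lem}\label{next}
Let $K\ge2$, and let $a$ be $(\delta,100Ks)$-regular. On $V=B(a,50Ks)$ let $u$ have distortion at most $100K\delta s$, and let a metric $h'$ and a smooth map $w$ satisfy
\[
|w-u|\le\alpha s,\qquad \E_s(w,h')\le\beta.
\]
If $\alpha,\beta,\delta$ are small, depending on $n$ and $K$, then $h'$ is $(\eta',Ks)$-adapted at $a$, with
\[
\eta'=2\alpha/K+100\delta+CK^2\beta
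\]
and $C$ independent of $K$.
\end{lem}

\begin{proof}
Let $c$ be a unit speed $h'$-geodesic from $a$. While it remains in $V$,
\[
d(a,c(t))\le|w(c(t))-w(a)|+s\le2t+s.
\]
So for $t\le10Ks$ it stays in the compact set $\bar B(a,21Ks)$. Thus $\exp=\exp_a^{h'}$ is defined on $|v|<10Ks$.

On this ball $d\exp$ differs from radial parallel transport by $O(K^2\beta)$. Along radial geodesics, $dw$ is parallel up to $O(K\beta)$. Hence $|d(w\circ\exp)-I|\le CK^2\beta$ for a fixed linear isometry $I$. It follows that $\exp$ is an embedding, and that $w\circ\exp$ changes distances by at most $CK^3\beta s$. Therefore
\[
\big|d(\exp v,\exp v')-|v-v'|\big|\le(CK^3\beta+2\alpha+100K\delta)s.
\]
Also $|\sec_{h'}|\le K^2\beta\,(Ks)^{-2}$.
\end{proof}

\section{Embedding II}

We now apply the construction on all scales.

\begin{prop}\label{tower}
There are $K\ge4$, $A$ and $\delta_*>0$, depending only on $n$, with the following property. Let $s_j=K^{-j}s_0$, and let $\delta_*\ge\delta_0\ge\delta_1\ge\cdots$ satisfy $\inf_j\delta_j/s_j>0$. Suppose that, for each $j\ge0$, every point of $M$ has a $(\delta_j,200s_j)$-regular lift. Then there are complete metrics $h_j$ on $M$ with $h_{j-1}\sim_{C\delta_j}h_j$ such that, for every $\delta\in[\delta_j,\delta_*]$ and every $(\delta,100s_j)$-regular point $x$ of any patch:

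1) $h_j$ is $(A\delta,s_j)$-adapted at $x$;

2) if $j\ge1$ and a Borel map $u$ has distortion at most $100K\delta s_j$ on $B(x,3s_j)$, then its $(h_j,s_j)$-average satisfies $\E_{s_j}(\bar u,h_{j-1})\le CK\delta$ at $x$.
\end{prop}

\begin{proof}
If $M$ is closed, the idea is to put $h_j=g$ for large $j$ and $h_{j-1}=T_{s_j}h_j$. In general the curvature of $g$ is unbounded, and we start the recursion with cutoff functions.

Take a smooth proper function $f:M\to[0,\infty)$ with $|df|\le1$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and put $\chi_j=\chi((f-R_j)/s_j)$. We choose the numbers $R_j$ so that
\begin{equation}\label{Rj}
R_0<0,\qquad R_{j+1}\ge R_j+200s_j,\qquad R_j\to\infty,
\end{equation}
and so that, on $\{f\le R_j+200s_j\}$, the metric $g$ is $(\eta_0,s_j)$-adapted in $M$ itself and
\begin{equation}\label{start}
s_j^2|\sec_g|+\sum_{i=0}^2s_j^i\big|\nabla^i\big((1-\chi_j)(T_{s_j}g-g)\big)\big|\le\delta_j.
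\end{equation}
To see that this is possible, work over a fixed compact set, in normal coordinates dilated by $1/s$. There the rescaled metric is $g_E+O(s^2)$ in every $C^k$ norm. So $d^2$ and $F$ are also Euclidean up to $O(s^2)$, and in the Euclidean case $T_1g_E=g_E$. Hence the left side of (\ref{start}) is $O(s_j^2)$ on the compact set, uniformly in $R_j$, while $\inf\delta_j/s_j>0$. We may thus take $R_j=R_j'-400s_j$, where $R'_j$ is nondecreasing, is negative at first, and tends to infinity slowly enough.

We will solve the recursion
\[
h_{j-1}=\chi_jg+(1-\chi_j)T_{s_j}h_j.
\]
Note that a solution satisfies
\begin{equation}\label{equal}
h_j=g\quad\text{on }\{f\le R_{j+1}\}.
\end{equation}
Fix $R$ and put $\Omega_j=\{f<R-100s_j\}$. By downward induction we construct $h_{j-1}$ on $\Omega_j$, and prove 1) and 2) at points over $\Omega_j$. Until $K$ and $A$ are chosen, $C$ does not depend on them.

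When $R_j\ge R$, put $h_j=g$ on $\{f<R\}$. Then 1) follows from (\ref{start}) and Lemma \ref{base}, provided $A\ge C$.

Assume 1) at level $j$. Each point of $\Omega_j$ has a lift near which all points are $(\delta_j,100s_j)$-regular. So $T_{s_j}h_j$ and $h_{j-1}$ are smooth metrics on $\Omega_j$. If $x$ does not lie over $\operatorname{supp}\chi_j$, then 2) is (\ref{new}). Suppose that it does. By (\ref{Rj}) and (\ref{equal}), $h_j=g$ on $B(x,20s_j)$. By (\ref{start}) and Lemma \ref{base}, $g$ is $(C\delta,s_j)$-adapted at $x$. So (\ref{old}) gives $\E_{s_j}(\bar u,g)\le CK\delta$. By (\ref{start}) we may replace $g$ by $h_{j-1}$ in this inequality. This proves 2).

Now let $\delta\ge\delta_{j-1}$, and let $a$ be a $(\delta,100s_{j-1})$-regular point over $\Omega_{j-1}$. Take $u$ on $\bar B(a,100s_{j-1})$ with distortion at most $100K\delta s_j$. The points of $B(a,50s_{j-1})$ are $(\delta,100s_j)$-regular and lie over $\Omega_j$. By (\ref{old}) and 2), Lemma \ref{next} applies to $h_{j-1}$ and $\bar u$, with
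\[
\alpha=C_1(A+100K)\delta,\qquad\beta=CK\delta.
\]
It gives $\eta'\le(2C_1A/K+C_2K^3)\delta$, where $C_1$ and $C_2$ depend only on $n$. Choose $K\ge4C_1$, then $A\ge2C_2K^3$, and then $\delta_*$ so small that all smallness assumptions hold. Then $\eta'\le A\delta$, which is 1) at level $j-1$.

The value of $T_sh$ at a point depends only on $h$ in the adapted ball. So the metrics obtained for different $R$ agree on their common domains and define $h_j$ on $M$. It is complete because geodesics of length less than $10s_j$ exist from every point. At a regular lift, both $h_j$ and $h_{j-1}$ are within $C\delta_j$ of $\bar u^*g_E$, by (\ref{old}) and 2).
\end{proof}

From now on $C$ absorbs $K$ and $A$. Higher derivatives of curvature are obtained from Shi's theorem \cite{s}. It says that if $h$ is complete, $|\Rm_h|\le\kappa$ and $\kappa\tau\le c(n)$, then the Ricci flow gives at time $\tau$ a metric $h'\sim_{C\kappa\tau}h$ with $|\nabla^k\Rm_{h'}|\le C(n,k)\kappa\tau^{-k/2}$. We apply it to $h_0$ with $\tau=s_0^2$, and obtain
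\begin{equation}\label{shi}
h'\sim_{C\delta_0}h_0,\qquad|\nabla^k\Rm_{h'}|\le C(n,k)\,\delta_0\,s_0^{-k-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{reif}]
Take $s_0=r/200$ and $\delta_j=\delta$ for all $j$. Put $\bar g=h'$, and use (\ref{dist}) and (\ref{shi}).
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation of \S4, decreasing $\delta_*$ when necessary, and put $r_j=2000s_j$. The estimate $h_{j-1}\sim_{C\delta_j}h_j$ compares $h_0$ with $g$ only when $\sum\delta_j<\infty$. A change of gauge does better.

\begin{prop}\label{gauge}
In the situation of Proposition \ref{tower}, suppose that $\sum\delta_j^2<\infty$ and that, for each $j$,
\begin{equation}\label{alt}
\text{either}\quad\delta_{j+1}\le\delta_j/2\quad\text{or}\quad\|(M,g)\|^W_{C^0,r_j}<\delta_j/2.
\end{equation}
Then there is a diffeomorphism $\Phi$ of $M$ with $\Phi^*h_0\sim_\epsilon g$, where $\epsilon=C(\delta_0+\sum\delta_j^2)$.
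\end{prop}

Divide the indices into consecutive \emph{blocks} $m\le j<m'$, where $m'$ is the first index with $\delta_{m'}\le\delta_m/2$. Within a block we will use one family of charts on all scales.

\begin{lem}\label{block}
Fix a block and put $\delta=\delta_m$. There are metrics $\hat h_j\sim_{C\delta}h_j$ $(m\le j\le m')$ and vector fields $W_j$ $(m\le j<m')$ on $M$ with the following property. Put $H_t=(1-t)\hat h_{j+1}+t\hat h_j$ for $0\le t\le1$. Then, with norms and derivatives taken in $h_j$,
\begin{gather}
s_j^{-1}|W_j|+|\nabla W_j|+|H_t-h_j|+s_j|\nabla H_t|\le C\delta,\label{first}\\
|\partial_tH_t-\Lie_{W_j}H_t|\le C(\delta^2+2^{m-j}\delta).\label{second}
\end{gather}
\end{lem}

\begin{proof}
If $m'=m+1$, take $\hat h_m=\hat h_{m+1}=h_m$ and $W_m=0$. Otherwise, by (\ref{alt}), each point is the center of a chart of radius $r_m$ in which $g\sim_{\delta/2}g_E$. By (\ref{chart}), the points of $B(0,r_m/2)$ are $(\delta,200s_m)$-regular in these charts.

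\smallskip
\emph{Averaging over charts.} Choose a locally finite Borel partition of $M$ into sets $P$, so small that each $P$ is the bijective image of a Borel set $\tilde P\subset B(0,s_m)$ under one such chart $\varphi_P$. On the domain of $\varphi_P$ put $\omega_P(y)=F(y)(\tilde P)$, where $F$ is formed with $(h_m,s_m)$. This function is smooth on $B(0,r_m/2)$, and by (\ref{balls}) it is supported in $B(0,4s_m)$. We extend it by zero. For tensors $\xi_P$ on these domains, define
\[
[\xi](p)=\sum_P\ \sum_{y\in\varphi_P^{-1}(p)}\omega_P(y)\,\xi_P(y),
\]
where $d\varphi_P$ identifies the tangent spaces. The sum is locally finite. We claim that
\begin{equation}\label{unity}
[1]=1,\qquad\sum_{P,y}|d\omega_P(y)|_{h_m}\le C/s_m.
\end{equation}

Fix $p$, and let $D$ be the ball of radius $2s_m$ in $(T_pM,h_m)$. For $y\in\varphi_P^{-1}(p)\cap B(0,r_m/2)$, normal coordinates at $y$ identify $\tilde P\cap B_{h_m}(y,2s_m)$ with a set $E_{P,y}\subset D$. These sets partition $D$. Indeed, the endpoint of the geodesic $\exp_p^{h_m}(tv)$, $v\in D$, lies in exactly one $P$ and has exactly one lift in $\tilde P$. Since $h_m$ is adapted at this lift, the reversed geodesic lifts uniquely from it, and its endpoint determines $y$.

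By Lemma \ref{local}, the germ of $\omega_P$ at $y$ is that of $F(\cdot)(E_{P,y})$, with $F$ computed at one fixed adapted lift of $p$. Now (\ref{unity}) follows, because $F$ takes values in probability measures and $\|F_i\|\le C/s_m$.

Since $h_m\le2^{j-m}h_j$ and $K\ge4$, we also have
\begin{equation}\label{weights}
s_j\sum_{P,y}|d\omega_P(y)|_{h_j}\le C\,2^{m-j}\qquad(j\ge m).
\end{equation}

\emph{The metrics.} In each chart let $u$ be the identity map, and let $u_i$ be its $(h_i,s_i)$-average, for $i\ge m$. Put $\hat h_i=[u_i^*g_E]$. By (\ref{old}) and (\ref{unity}), $\hat h_i\sim_{C\delta}h_i$.

Fix $j$ in the block. Write $s=s_j$, and take norms and derivatives in $h_j$. By (\ref{old}) and Proposition \ref{tower}, on $B(0,r_m/2)$ we have
\begin{equation}\label{ui}
s^{-1}|u_i-u|+\E_s(u_i,h_j)\le C\delta\qquad(i=j,\ j+1).
\end{equation}
Differentiating $\hat h_i-h_j=[u_i^*g_E-h_j]$ and using (\ref{weights}), we obtain the bounds for $H_t$ in (\ref{first}).

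\smallskip
\emph{The vector field.} Put $v=u_j-u_{j+1}$. By (\ref{ui}), $|v|\le C\delta s$ and $|\nabla dv|\le C\delta/s$. Taylor's formula along geodesics of length $s$ gives $|dv|\le C\delta$ on $B(0,r_m/4)$. Let $W_j$ be the vector field dual in $h_j$ to the one-form $w=[v\cdot du_{j+1}]$. Then $|w|\le C\delta s$. Since $|v|\,|\nabla du_{j+1}|\le C\delta^2$, we get from (\ref{weights})
\[
\nabla w=[dv\otimes du_{j+1}]+O(\delta^2+2^{m-j}\delta),
\]
where the tensor product includes the scalar product of $\R^n$. This completes the proof of (\ref{first}). On the other hand,
\[
\partial_tH_t=\hat h_j-\hat h_{j+1}=[dv\otimes du_{j+1}+du_{j+1}\otimes dv+dv\otimes dv].
\]
Therefore $\partial_tH_t=\Lie_{W_j}h_j+O(\delta^2+2^{m-j}\delta)$. Finally,
\[
|\Lie_{W_j}(H_t-h_j)|\le C\big(|W_j|\,|\nabla H_t|+|\nabla W_j|\,|H_t-h_j|\big)\le C\delta^2.
\]
This proves (\ref{second}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauge}]
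Put $X_j=(1-\chi_j)W_j$. On $\operatorname{supp}\chi_j$ we have $h_j=g$ and $|d\chi_j|\le C/s_j$, so $X_j$ satisfies the same bounds (\ref{first}) as $W_j$. Let $\Phi_j^t$ be the flow of $-X_j$, which exists because $h_j$ is complete, and put $\Phi_j=\Phi_j^1$. Then
\[
\frac d{dt}(\Phi_j^t)^*H_t=(\Phi_j^t)^*(\partial_tH_t-\Lie_{X_j}H_t).
\]
Integrating, we find $\Phi_j^*\hat h_j\sim_{\epsilon_j}\hat h_{j+1}$. By (\ref{first}) we may take $\epsilon_j=C\delta_m$ everywhere. By (\ref{second}) we may take
\begin{equation}\label{good}
\epsilon_j=C(\delta_m^2+2^{m-j}\delta_m)
\end{equation}
at points whose trajectory for $0\le t\le1$ avoids $\operatorname{supp}\chi_j$. Each such time-one trajectory, whether or not it avoids this set, has $h_j$-length less than $s_j$. By (\ref{balls}) it stays within $g$-distance $2s_j$ of its initial point.

On a compact set, $\Phi_j$ is the identity for all large $j$. So $\Phi=\Phi_0\circ\Phi_1\circ\cdots$ is a well-defined injective local diffeomorphism.

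Fix $p$, and let $J$ be the last index with $f(p)>R_J$. For $j>J$ the field $X_j$ vanishes to infinite order at $p$, so $\Phi_j$ fixes $p$ and has differential the identity there. Also $h_{J+1}=g$ at $p$, by (\ref{equal}). Now follow $p$ under $\Phi_J,\Phi_{J-1},\dots,\Phi_0$. During step $j$ it stays within distance $2(s_j+s_{j+1}+\cdots)\le4s_j$ of $p$. If $j<J$, then during this step
\[
f>R_J-4s_j>R_j+s_j
\]
by (\ref{Rj}). Thus (\ref{good}) holds in every step, except possibly in the step $j=J$, which costs at most $C\delta_0$.

Passing between $h_j$ and $\hat h_j$ at the two ends of a block costs $C\delta_m$. (The block containing $J$ is ended at $J+1$.) So at $p$ we have $\Phi^*h_0\sim_\epsilon g$ with
\[
\epsilon\le C\delta_0+C\sum_{\text{blocks}}\big(\delta_m+(m'-m)\delta_m^2\big)\le C\Big(\delta_0+\sum_j\delta_j^2\Big).
\]
Here we used that $\delta_m$ at least halves from one block to the next, and that $\delta_m<2\delta_j$ within a block. In particular $\Phi^*h_0$ is complete. So $\Phi$ is a covering map, and hence a diffeomorphism.
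\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $r_0=r$ and $\delta_j=4\max\{Q(r_j),K^{-j}Q(r)\}$. By (\ref{chart}), Propositions \ref{tower} and \ref{gauge} apply. Since $Q$ is monotone,
\[
\sum_j\delta_j^2\le C\Big(Q(r)^2+\int_0^rQ(t)^2\,\frac{dt}t\Big).
\]
Put $\bar g=\Phi^*h'$, with $h'$ as in (\ref{shi}). This gives (\ref{t1}) and (\ref{t3}).

It suffices to prove (\ref{t2}) for the isometric metric $h'$. Take a chart $\varphi$ of radius $t$ with $\varphi^*g\sim_{2Q(t)}g_E$, and let $u_0$ be the $(h_0,s_0)$-average of the identity. By (\ref{chart}), Proposition \ref{tower} with $\delta=4Q(t)$, and (\ref{old}), on $B(0,t/2)$ we have
\[
u_0^*g_E\sim_{CQ(t)}h',\qquad|u_0(x)-x|\le s_0.
\]
So $u_0$ is a proper local diffeomorphism over $B(u_0(0),t/4)$, and it has an inverse branch there that sends the center to $0$. The composition of this branch with $\varphi$ is the required chart.
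\end{proof}

\section{Proof of Theorem \ref{sharp}}

Clearly b) implies c). If $Q_*=Q$, then Theorem \ref{main} shows that a) implies b). For general $Q$ we use the following lemma.

\begin{lem}\label{up}
Let $\rho\ge t$, and let $\eta=\delta(\rho/t)^2$ be small, depending on $n$. If every point of $M$ has a $(\delta,t)$-regular lift, then every point has a $(C\eta,\rho)$-regular lift.
\end{lem}

\begin{proof}
Let $h=h_0$ be given by Proposition \ref{tower}, with $s=s_0=t/200$ and $\delta_j=\delta$. As a patch take the ball of radius $100\rho$ in $T_pM$, with the map $\exp^h_p$. On it $h\sim_{C\eta}g_E$, by Rauch's theorem. By (\ref{chart}) and Lemma \ref{base}, both applied to $h$, the map $\exp_x^h$ embeds the ball of radius $10s$ whenever $|x|<50\rho$. So Lemma \ref{local} compares $x$ with a $(\delta,t)$-regular lift of the same point of $M$. This gives the required maps on $g$-balls of radius at most $s$.

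It also gives (\ref{balls}) at $x$ for radii at most $s$. Cutting curves into pieces of length $s$, we find
\[
\big|d(x,y)-|x-y|\big|\le C\eta\,(s+d(x,y))\qquad\text{for }|x|,|y|\le2\rho,
\]
and that $\bar B(0,\rho)$ lies in the region $|x|\le 2\rho$. So translations serve on the balls of radius at least $s$.
\end{proof}

\begin{proof}[Proof that a) implies b)]
For small $r_0$, put $\delta_j=L\max\{Q_*(Kr_j),r_j\}$, where $L=L(n)$ is large. For each $j$ there is $t\le r_j$ with $(r_j/t)^2Q(t)\le2\delta_j/L$. By (\ref{chart}) and Lemma \ref{up}, every point has a $(\delta_j,r_j/10)$-regular lift.

To check (\ref{alt}), suppose that $\delta_{j+1}>\delta_j/2$. Then $\delta_{j+1}=LQ_*(r_j)$, and so $Q_*(r_j)>Q_*(Kr_j)/2$. By the definition of $Q_*$,
\[
Q_*(Kr_j)\ge\min\{K^2Q_*(r_j),\,Q(r_j)\}.
\]
Hence $Q(r_j)\le Q_*(Kr_j)<\delta_j/2$, as required.

By a), $\delta_0+\sum\delta_j^2\to0$ as $r_0\to0$. So b) follows from Proposition \ref{gauge} and (\ref{shi}).
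\end{proof}

We turn to the examples. For a positive even function $\lambda$ on $\R$, put
\[
g_\lambda=\lambda(t)^2(dx^2+dt^2).
\]
The next lemma explains the exponent $2$: bending a curve through an angle $\theta$ increases its length by a factor of about $1+\theta^2$.

\begin{lem}\label{koch}
Let $\lambda$ be smooth and constant near $0$ and near $\infty$. Suppose that $0\le-t\lambda'/\lambda\le\theta^2$, where $\theta$ is at most a small absolute constant. Then there is a diffeomorphism $G:\R^2\to\mathbb C$ with $G^*g_E\sim_{C\theta}g_\lambda$.
\end{lem}

\begin{proof}
For $k\in\Z$ put $\lambda_k=\lambda(4^{-k})$ and $\mu_k=\lambda_{k+1}/\lambda_k\in[1,4^{\theta^2}]$. Define $\theta_k\in[0,C\theta]$ by $\mu_k(1+\cos\theta_k)=2$. Only finitely many $\theta_k$ are nonzero.

We construct Koch polygons $\gamma_k:\R\to\mathbb C$ of speed $\lambda_k$, with vertices at $4^{-k}\Z$. Start with $\gamma_k(x)=\lambda_kx$ for very negative $k$. To obtain $\gamma_{k+1}'$, multiply $\gamma_k'$ on the four quarters of each edge by
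\[
\mu_k,\qquad\mu_ke^{i\theta_k},\qquad\mu_ke^{-i\theta_k},\qquad\mu_k.
\]
These numbers have mean $1$, so we can keep the old vertices fixed. The angles at the old vertices are unchanged, so all turning angles are at most $C\theta$. The sequence stabilizes at a curve $\gamma$, and summing a geometric series gives $|\gamma-\gamma_k|\le C\theta\lambda_k4^{-k}$.

Given $x_0$ and $w>0$, choose $k$ with $4^{-k-1}<w\le4^{-k}$. We find $z_0,\zeta\in\mathbb C$ with $|\zeta|=1$ and
\[
|\gamma(x)-z_0-\lambda(w)\zeta(x-x_0)|\le C\theta\lambda(w)w\qquad\text{for }|x-x_0|\le2w.
\]
Let $\Gamma(x,w)=\int\gamma(x+wz)\phi(z)\,dz$, where $\phi$ is an even bump function on $(-1,1)$ with integral $1$. Putting the derivatives on the kernel, we get at $(x_0,w)$
\[
|\Gamma_x-\lambda(w)\zeta|+|\Gamma_w|+w|\Gamma_{xx}|+w|\Gamma_{xw}|\le C\theta\lambda(w).
\]
Choose $b>0$ with $\lambda$ constant on $[-b,b]$. Following Beurling and Ahlfors \cite{ba}, put
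\[
G(x,t)=\Gamma(x,w)+it\,\Gamma_x(x,w),\qquad w=\sqrt{t^2+b^2}.
\]
Since $\lambda(w)=\lambda(t)(1+O(\theta^2))$, we have
\[
G_x=\lambda(t)(\zeta+O(\theta)),\qquad G_t=\lambda(t)(i\zeta+O(\theta)).
\]
Thus $G^*g_E\sim_{C\theta}g_\lambda$. This metric is complete, so $G$ is a covering map, and hence a diffeomorphism.
\end{proof}

\begin{proof}[Proof that c) implies a)]
Suppose that a) fails. Then $Q_*>0$, and we may replace $Q$ by $Q_*$, since this makes the class smaller. Extend $Q$ by a constant for $r\ge1$. Thus $Q$ is nondecreasing and $Q(r)/r^2$ is nonincreasing.

Fix a nonzero smooth function $0\le\phi\le1$ supported in $(1,2)$, and a constant $c>0$ such that $c$ and $cQ(1)$ are small. For an integer $N$ put
\[
\alpha(t)=c^2\sum_{k=1}^NQ(2^{-k})^2\phi(2^kt),\qquad\lambda(t)=\exp\int_{|t|}^\infty\alpha(\tau)\frac{d\tau}\tau.
\]
For $t>0$ we have $\alpha\le c^2Q(t)^2\le1/4$ and $|t\alpha'|\le Cc^2Q(t)^2$. Also $\lambda=1$ for $|t|\ge1$, and $1\le\lambda\le|t|^{-1/4}$ for $|t|\le1$. Since a) fails,
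\begin{equation}\label{blow}
\lambda(0)\to\infty\quad\text{as }N\to\infty.
\end{equation}

\emph{The norm.} We claim that $\|(\R^2,g_\lambda)\|^W_{C^0,r}\le Q(r)$ for $r\le1$. Let $y=\int_0^{|t|}\lambda$ be the distance to the axis $t=0$. Since $(t\lambda)'\ge\lambda/2$, we have $|t|\le y\le2|t|\lambda$. So
\[
|\sec|=\lambda^{-2}|(\log\lambda)''|\le Cc^2Q(y)^2/y^2\le Cc\,Q(y)/y^2.
\]
If $y(p)\ge2r$, then $|\sec|\le Cc\,Q(r)/r^2$ on $B(p,r)$. The exponential map at $p$ is then a chart of radius $r$ in which $g_\lambda\sim_{CcQ(r)}g_E$.

Suppose that $y(p)<2r$. Define $T>0$ by $y(T)=4r$, so that $T\le4r$. Cut off $\alpha$ between $T$ and $2T$, keeping $\lambda$ unchanged on $[-T,T]$. Lemma \ref{koch} applies to the modified function with
\[
\theta=cQ(2T)\le64c\,Q(r).
\]
The map $G^{-1}$ sends the Euclidean ball $B(G(p),r)$ into $\{y<4r\}$, where the metric was not modified. So we again have a chart in which $g_\lambda\sim_{CcQ(r)}g_E$. The claim follows for small $c$, independently of $N$.

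Now identify $t=10$ with $t=-10$, take $x\in\R/\sigma\Z$, and multiply by the flat torus $(\R/\sigma\Z)^{n-2}$. The charts descend. For all $N$ and all $\sigma>0$ we obtain $(T^n,g)\in\M(n,Q)$, and
\[
\vol(T^n,g)=\sigma^{n-1}\int_{-10}^{10}\lambda^2\,dt\le22\,\sigma^{n-1}.
\]

\emph{The obstruction.} Let $\Lambda\ge1$ and $\bar g$ be as in c). Take $\sigma$ very small, depending on $N$ and $\Lambda$. In the metric $g$, the set $S=\{|t|\le\sigma\}$ has volume $2\lambda(0)^2\sigma^n$ and diameter at most $C\lambda(0)\sigma$. Its distance from a point $p$ with $t=1$ lies in $[1/2,2]$.

In the metric $\bar g$, therefore, $S$ lies in an annulus about $p$ with inner radius in $[1/(2\Lambda),2\Lambda]$ and width $w\le C\Lambda\lambda(0)\sigma\le1$. By the Bishop--Gromov inequality, such an annulus has volume at most $C(n,\Lambda)\,w\,\vol(T^n,\bar g)$. Hence
\[
\lambda(0)^2\sigma^n\le C(n,\Lambda)\,\lambda(0)\,\sigma^n.
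\]
This contradicts (\ref{blow}) for large $N$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{a} U. Abresch, \emph{\"Uber das Gl\"atten Riemannscher Metriken}, Habilitationsschrift, Bonn, 1988.
\bibitem{ba} A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. 96 (1956).
\bibitem{cc} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below I}, J. Differential Geom. 46 (1997), Appendix 1.
\bibitem{cgt} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).
\bibitem{co} T. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997).
\bibitem{dwy} X. Dai, G. Wei and R. Ye, \emph{Smoothing Riemannian metrics with Ricci curvature bounds}, Manuscripta Math. 90 (1996).
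\bibitem{g1} M. Gromov, \emph{Almost flat manifolds}, J. Differential Geom. 13 (1978).
\bibitem{g2} M. Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv. 56 (1981).
\bibitem{gw} M. Gwozdz, \emph{Bi-Lipschitz smoothing under Ricci and injectivity bounds}, arXiv:2602.04569.
\bibitem{hz} S. Honda and R. Zhang, \emph{Regularity and structure of spaces with synthetic Ricci bounds and positive injectivity radius}, arXiv:2608.16021.
\bibitem{hkrx} H. Huang, L. Kong, X. Rong and S. Xu, \emph{Collapsed manifolds with Ricci bounded covering geometry}, arXiv:1808.03774.
\bibitem{hw} S. Huang and B. Wang, \emph{Ricci flow smoothing for locally collapsing manifolds}, arXiv:2008.09956.
\bibitem{m} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).
\bibitem{p} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer, 2016, Chapter 11.
\bibitem{pwy} P. Petersen, G. Wei and R. Ye, \emph{Controlled geometry via smoothing}, Comment. Math. Helv. 74 (1999); arXiv:dg-ga/9508012.
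\bibitem{rv} M. Romney and V. Vellis, \emph{Bi-Lipschitz embedding of the generalized Grushin plane in Euclidean spaces}, arXiv:1503.06588.
\bibitem{r} E. Ruh, \emph{Almost flat manifolds}, J. Differential Geom. 17 (1982).
\bibitem{s} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).
\bibitem{si} M. Simon, \emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature}, Comm. Anal. Geom. 10 (2002).
\bibitem{t} T. Toro, \emph{Geometric conditions and existence of bi-Lipschitz parameterizations}, Duke Math. J. 77 (1995).
\bibitem{w} J. Wang, \emph{Fibrations and nilpotent collapsing structure}, arXiv:2611.23726.
\bibitem{wu} J.-M. Wu, \emph{Bilipschitz embedding of Grushin plane in $\R^3$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015).
\end{thebibliography}

\end{document}
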